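\documentclass{article}

\usepackage{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oh}{\widehat{O}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\cost}{\operatorname{cost}}

\title{Exact optimal transport on graphs in subquadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the optimal transport problem on a graph exactly, for any cost which is a non-decreasing convex or concave function of the length distance. This includes the Wasserstein distances of integer order $p\geq 2$. Our algorithm is deterministic. For polynomially bounded data, it runs in almost linear time on weighted trees, in time $n^{3/2+o(1)}$ on weighted planar graphs with $n$ vertices, and in time $m^{3/2+o(1)}$ on any unweighted graph with $m$ edges. We also prove that the last exponent is optimal under the $k$-Cycle Hypothesis.
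\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the exact computation of Wasserstein distances over a graph. Throughout, $G=(V,E)$ is a connected, simple, undirected graph with $n\geq2$ vertices and $m$ edges. Each edge has a length in $\{1,\dots,W\}$, and $d$ is the induced length distance. The graph is \emph{unweighted} when $W=1$.

Let $\mu,\nu:V\to\N=\{0,1,\dots\}$ be two measures with the same total mass $M\geq1$. Up to scaling, this covers all probability measures with rational weights. Given a cost $c$, we set
$$\T_c(\mu,\nu):=\min_{\pi\in\Gamma(\mu,\nu)}\ \sum_{x,y}c(x,y)\,\pi(x,y),$$
where $\Gamma(\mu,\nu)$ is the set of nonnegative matrices with row sums $\mu$ and column sums $\nu$. For $p\geq 1$, the Wasserstein distance of order $p$ between $\mu/M$ and $\nu/M$ is $(\T_{d^p}(\mu,\nu)/M)^{1/p}$. The input consists of $O(m)$ numbers, whereas this linear program may have $n^2$ unknowns.

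When $p=1$, the cost of a trip is the sum of the costs of its edges, so the problem is a minimum-cost flow problem on $G$ itself \cite[Chapter 6]{PC}. It is therefore solved in time $m^{1+o(1)}$ by the algorithms of \cite{CKLPPS,BCKLPPSS}. On a tree there is even an explicit formula, which is widely used in statistics and machine learning \cite{EM,LYFC}.

When $p\neq1$, the flow through the edges no longer determines the cost. Consider the path with vertices $0,1,2$ and unit lengths. The pairs $(\delta_0,\delta_2)$ and $(\delta_0+\delta_1,\delta_1+\delta_2)$ both send one unit through each edge, but for $p>1$ their costs are $2^p$ and $2$. A path is nevertheless dealt with by sorting, and a fast method for the circle is due to Delon, Salomon and Sobolevski \cite{DSS}. Both rely on an order which is lost as soon as the graph branches. Le, Nguyen, Phung and Nguyen \cite{LNPN} and Le, Nguyen and Fukumizu \cite{LNF} record that it is unknown whether the fast computation of the case $p=1$ extends to $p>1$, even on a tree. This led them to replace the Wasserstein distance by a different metric, the Sobolev transport.

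To our knowledge, the best exact method available on sparse graphs is to compute all the distances and to solve a flow problem on the complete bipartite graph. This takes at least quadratic time. Faster methods either change the problem or require more structure. Entropic regularisation on graphs of bounded genus is treated in \cite{CLPS}, and approximation through spanners in \cite{APSZ}. For histograms on a regular grid with the squared Euclidean cost, the separation of the coordinates yields a smaller flow problem \cite{ABGV,JP}. For unit masses, a scaling algorithm needs about $n^{3/2}$ operations of a dynamic weighted nearest neighbour structure, in spaces where such a structure is available \cite{SA}.

We call a function $f:\{0,\dots,2nW\}\to\N$ \emph{admissible} if it is non-decreasing and either convex or concave. We set $U:=\max\{n,W,M,f(2nW)\}$ and assume that a value of $f$ can be computed in time $(\log U)^{O(1)}$. The notation $\Oh(T)$ stands for $T\,n^{o(1)}(\log U)^{O(1)}$. Our main result is the following.

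\begin{thm}\label{thm-main}
Let $f$ be admissible and $c=f\circ d$. The value $\T_c(\mu,\nu)$, an optimal plan and a pair of optimal Kantorovich potentials can be computed exactly, by a deterministic algorithm, in time
\begin{enumerate}
\item $\Oh(n)$ if $G$ is a tree or, more generally, has bounded treewidth;
\item $\Oh(n^{3/2})$ if $G$ is planar;
\item $\Oh(m\sqrt{nW})$ for an arbitrary graph $G$.
\end{enumerate}
In particular, the time is $\Oh(m^{3/2})$ on every unweighted graph.
\end{thm}

\begin{coro}\label{coro-p}
Within the same time bounds, one can compute $\T_{d^p}(\mu,\nu)$ exactly for any fixed integer $p\geq1$, as well as the Wasserstein distance of order $\infty$. For any fixed rational $p>0$ and any $\varepsilon\in(0,1/2)$, one can compute $\T_{d^p}(\mu,\nu)$ up to relative error $\varepsilon$, at the price of a further factor $(\log(1/\varepsilon))^{O(1)}$.
\end{coro}

\begin{rmk}
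The first item settles the computational question of \cite{LNPN,LNF} for balanced transport on trees, by an algorithm rather than a formula. It also applies to measures with $N$ atoms on any \emph{fixed} finite metric graph, provided the lengths and the positions of the atoms are rational. Indeed, subdividing the edges at the atoms gives a graph of bounded treewidth with $N+O(1)$ vertices.
\end{rmk}

Since $m^{1+o(1)}$ is achievable for $p=1$, one may wonder whether the third item can be improved. We show that this would have consequences for a classical problem. The \emph{$k$-Cycle Hypothesis} \cite{PVW,DV} asserts that for every $\delta>0$ there is an integer $k$ such that no algorithm detects a cycle of length $k$ in directed graphs with $m$ arcs in time $O(m^{2-\delta})$. As usual, we allow randomised algorithms with bounded error.

\begin{prop}\label{prop-lower}
Fix a rational $p>1$, $\beta\in[0,1]$ and $\delta\in(0,1/2]$. Suppose that $\T_{d^p}(\mu,\nu)$ can be computed up to relative error $m^{-4}$ in time $O(m^{(3+\beta)/2-\delta})$, whenever $W\leq m^\beta$ and $\mu,\nu$ take values in $\{0,1\}$. Then for every fixed $k\geq3$, cycles of length $k$ in directed graphs with $m$ arcs can be detected in time $O(m^{2-\delta}\log m)$.
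\end{prop}

Under the hypothesis, the optimal exponent of $m$ for $p>1$ is thus exactly $(3+\beta)/2$. It equals $3/2$ for unweighted graphs, and it reaches $2$ when lengths up to $m$ are allowed. The reduction is unconditional, but the optimality is not. We know of no refutation of the $k$-Cycle Hypothesis, although related hypotheses have recently been disproved \cite{Fi}. We make no claim of optimality in the planar case.

\medskip

Let us describe the method and its sources. Given a vertex $s$, send each source $x$ to $-d(x,s)$ and each target $y$ to $d(s,y)$. This unfolds the graph onto the real line. It does not decrease the distance from a source to a target, and it preserves this distance when a geodesic goes through $s$. Bertrand and Ma \cite[\S\S3.2 and 4.1]{BM} use such signed distance functions to compare transport from an edge of a metric graph with transport on the line. We use many unfoldings at once. Each gives a Monge matrix \cite{Ho}, and the cost is the minimum of these matrices, except on pairs at short distance.

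The difficulty is that the matrices compete for the same mass, so they cannot be solved one by one. Our key step is Proposition~\ref{prop-sparse}: a \emph{nonnegative} Monge matrix is represented, up to a factor $2$, by a network of nearly linear size. We apply this to the reduced costs rather than to the costs. One flow computation then halves the duality gap, and logarithmically many computations close it. Improving a dual solution on a rounded residual problem is the principle of cost scaling \cite{GT}, and it is closely related to the boosting of approximate solutions in \cite{BFKL,Zu,HJS}. The other tools are classical: recursive separators as in distance labelling \cite{GPPR}, time expansion \cite{FF}, ball growing \cite{Aw}, and the separate treatment of short and long paths \cite{UY}.

\medskip

\noindent{\bf Organisation of the paper:} Section~\ref{sec-preli} collects what we need on duality, networks and Monge matrices. In Section~\ref{sec-monge}, we prove the sparse representation of nonnegative Monge matrices, and we deduce an almost linear algorithm for any cost which is a minimum of Monge matrices and of a network cost (Theorem~\ref{thm-cover}). No graph metric is involved there. In Section~\ref{sec-main}, we write $f\circ d$ in this form, first for graphs with small separators and then in general. The last paragraph contains the reduction from cycle detection.

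\section{Preliminaries}\label{sec-preli}

We denote by $X$ and $Y$ the supports of $\mu$ and $\nu$, and we regard them as disjoint sets even if they share vertices. Costs are functions on $X\times Y$. Since $\mu$ and $\nu$ are fixed, we write $\T_c$ for $\T_c(\mu,\nu)$. Plans are given by the list of their nonzero entries.

\subsection{Potentials and reduced costs}

For $u:X\to\Z$ and $v:Y\to\Z$, we set
$$\D(u,v):=\sum_x u(x)\mu(x)+\sum_y v(y)\nu(y).$$
The pair $(u,v)$ is \emph{feasible} for $c$ if the \emph{reduced cost} $r(x,y):=c(x,y)-u(x)-v(y)$ is nonnegative. For every plan $\pi$ we have $\sum c\,\pi=\D(u,v)+\sum r\,\pi$, hence
\begin{equation}\label{eq-gap}
\T_c-\D(u,v)=\T_r.
\end{equation}
For a feasible pair, this nonnegative number is the \emph{duality gap}, and the pair is \emph{optimal} if the gap is zero. If $(u,v)$ is feasible and a plan is concentrated on $\{r=0\}$, then both are optimal. Recall also that an optimal plan with integer entries always exists. In particular, $\T_c$ is an integer when $c$ is integer-valued.

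\subsection{Networks}

\begin{defn}[Network]
A \emph{network} is a finite acyclic directed graph $H$ with integer arc costs, possibly negative, whose vertex set contains $X\sqcup Y$ and in which no arc enters $X$ or leaves $Y$. We denote by $c_H(x,y)\in\Z\cup\{+\infty\}$ the least cost of a path from $x$ to $y$. The \emph{size} $|H|$ is the number of vertices plus the number of arcs.
\end{defn}

Two operations will be used. First, if several networks are glued along $X\sqcup Y$, the result is a network whose cost is the minimum of their costs. Second, subtracting $u(x)$ from the arcs leaving each $x\in X$, and $v(y)$ from the arcs entering each $y\in Y$, changes $c_H$ into $c_H-u-v$.

We rely on the following result of van den Brand, Chen, Kyng, Liu, Peng, Probst Gutenberg, Sachdeva and Sidford.

\begin{thm}[{\cite[Theorem 1.1]{BCKLPPSS}}]\label{thm-flow}
Consider a directed graph with $S$ arcs, integer demands and capacities bounded by $Q\geq 2$, and integer costs bounded by $C\geq 2$ in absolute value. An exact minimum-cost flow can be computed deterministically in time $S^{1+o(1)}\log Q\log C$.
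\end{thm}

The flow may be taken integral, see also \cite{KP}. The next lemma is standard. We include its proof because we need the potentials and the plan, and not only the flow.

\begin{lem}\label{lem-network}
Let $H$ be a network whose arc costs are at most $C\geq2$ in absolute value, and such that $c_H$ is finite on $X\times Y$. An optimal integer plan and an optimal pair of integer potentials for $c_H$ can be computed in time $|H|^{1+o(1)}(\log CM)^{O(1)}$.
\end{lem}

\begin{proof}
Give each arc the capacity $M+1$, and compute an integral minimum-cost flow $\varphi$ from $\mu$ to $\nu$. As $H$ is acyclic, any such flow is a sum of paths from $X$ to $Y$ of total weight $M$, so no arc is saturated.

Let $H'$ be obtained from $H$ by adding the reverse of each arc carrying flow, with the opposite cost, and a root joined to every vertex by an arc of cost zero. By optimality of $\varphi$, $H'$ has no negative cycle. Let $\psi$ be the distance from the root in $H'$. Then
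\begin{equation}\label{eq-tight}
\psi(b)-\psi(a)\leq\cost(a,b)
\end{equation}
for every arc $(a,b)$ of $H'$. Call an arc \emph{tight} when equality holds. The arcs carrying $\varphi$ are tight, since their reverses belong to $H'$.

To compute $\psi$, apply Theorem~\ref{thm-flow} to $H'$, with capacities $|H|$, so as to send one unit from the root to each other vertex. By \eqref{eq-tight}, the cost of such a flow is at least $\sum_b\psi(b)$, with equality if and only if it uses tight arcs only. A shortest path tree gives equality, so the computed flow uses tight arcs only. Every vertex can be reached from the root along these arcs, and a graph search yields $\psi$.

Set $u=-\psi$ on $X$ and $v=\psi$ on $Y$. By \eqref{eq-tight}, $(u,v)$ is feasible for $c_H$. Moreover $u(x)+v(y)=c_H(x,y)$ whenever $x$ is joined to $y$ by arcs carrying $\varphi$. It remains to find a plan concentrated on such pairs.

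Place at each $x\in X$ a parcel labelled $x$, of weight $\mu(x)$, and treat the vertices in topological order. At each vertex, concatenate the lists of parcels brought by the incoming arcs. If the vertex is not in $Y$, cut the list into pieces whose weights are the flows on the outgoing arcs. Each arc causes at most one concatenation and one cut, and a cut creates at most one new parcel. With balanced trees storing the partial sums of the weights, each operation takes $O(\log|H|)$ steps. At most $|H|$ parcels reach $Y$, and they form the required plan.
\end{proof}

\subsection{Monge matrices}

\begin{defn}[Monge matrix]
Let $I$ and $J$ be nonempty, finite, totally ordered sets. A matrix $A:I\times J\to\Z$ is \emph{Monge} if
\begin{equation}\label{eq-monge}
A(i,j)+A(i',j')\leq A(i,j')+A(i',j)\qquad\text{for all } i\leq i',\ j\leq j'.
\end{equation}
\end{defn}

This property is preserved by transposing, by reversing both orders, and by adding a function of the row or of the column. Our matrices are never written down: we only evaluate individual entries. By a theorem of Aggarwal, Klawe, Moran, Shor and Wilber \cite{SMAWK}, a minimum in each row of a Monge matrix can be located with $O(|I|+|J|)$ evaluations and operations.

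\section{Transport for a minimum of Monge costs}\label{sec-monge}

\subsection{Sparse representation of a nonnegative Monge matrix}

The sublevel sets of a row of a Monge matrix are arbitrary, since any function of the column can be added. They become intervals once the matrix has been reduced.

\begin{lem}\label{lem-unimodal}
Let $A$ be a nonnegative Monge matrix with a zero in every column, and assume that $A(i,j_0)=0$. Then $A(i,\cdot)$ is non-increasing on $\{j\leq j_0\}$ and non-decreasing on $\{j\geq j_0\}$.
\end{lem}

\begin{proof}
Let $j_0\leq j\leq j'$, and choose $i'$ such that $A(i',j)=0$. If $i'\geq i$, then \eqref{eq-monge} gives
$$A(i,j)\leq A(i,j)+A(i',j')\leq A(i,j')+A(i',j)=A(i,j').$$
If $i'<i$, we apply \eqref{eq-monge} to the rows $i',i$ and the columns $j_0,j$, and get
$$A(i,j)\leq A(i',j_0)+A(i,j)\leq A(i',j)+A(i,j_0)=0\leq A(i,j').$$
This proves the second assertion. The first one follows by reversing both orders.
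\end{proof}

\begin{prop}\label{prop-sparse}
Let $I\subset X$ and $J\subset Y$, and let $A$ be a Monge matrix on $I\times J$ with entries in $\{0,\dots,2^B-1\}$, where $B\geq1$. There is a network $H$, with arc costs in $\{0,\dots,2^{B+1}\}$, such that
$$\tfrac12A\leq c_H\leq A\quad\text{on }I\times J,\qquad c_H=+\infty\quad\text{elsewhere}.$$
Its arcs, and its vertices outside $X\sqcup Y$, are produced with $O\big((|I|+|J|)\,B\log(2|J|)\big)$ operations and evaluations of $A$.
\end{prop}

\begin{proof}
We first reduce the matrix. Using \cite{SMAWK} twice, compute
$$\alpha(i):=\min_jA(i,j),\qquad \beta(j):=\min_i\big(A(i,j)-\alpha(i)\big),$$
and set $A^0(i,j):=A(i,j)-\alpha(i)-\beta(j)$. The functions $\alpha$, $\beta$ and $A^0$ are nonnegative, $A^0$ is Monge, and it has a zero in every column. If $j(i)$ is a column where the row $i$ of $A$ attains its minimum, then $A^0(i,j(i))=-\beta(j(i))\leq0$. Hence $A^0(i,j(i))=0$.

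By Lemma~\ref{lem-unimodal}, for each $i\in I$ and $t\in\{0,\dots,B\}$, the set
$$J_t(i):=\{j\in J;\ A^0(i,j)<2^t\}$$
is an interval containing $j(i)$. Its ends are found by binary search on both sides of $j(i)$.

Now take a balanced binary tree on new vertices, with one leaf for each element of $J$, in order. Direct its arcs towards the leaves and give them cost zero. Join the leaf corresponding to $j$ to the vertex $j\in Y$ by an arc of cost $\beta(j)$. Any interval of $J$ is the set of leaves below $O(\log(2|J|))$ nodes of the tree, which are found in as many steps. For each $i$ and $t$, join $i\in X$ to the nodes representing $J_t(i)$ by arcs of cost $\alpha(i)+\tau_t$, where $\tau_0:=0$ and $\tau_t:=2^{t-1}$ for $t\geq1$.

This defines $H$, within the announced number of operations. For $(i,j)\in I\times J$, let $t$ be the least integer such that $A^0(i,j)<2^t$. By construction,
$$c_H(i,j)=\alpha(i)+\beta(j)+\tau_t.$$
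Since $A^0(i,j)$ is an integer, we have $\tau_t\leq A^0(i,j)\leq2\tau_t$, including when $t=0$. As $\alpha$ and $\beta$ are nonnegative, the result follows.
\end{proof}

\subsection{Monge covers}

\begin{defn}[Monge cover]
A \emph{Monge cover} of a cost $c:X\times Y\to\N$ consists of a network $H_0$, possibly without arcs, and of finitely many Monge matrices $A_s$, defined on ordered sets $I_s\times J_s\subset X\times Y$, such that
$$c=\min\Big\{c_{H_0},\ \min_sA_s\Big\}.$$
Here $A_s=+\infty$ outside $I_s\times J_s$, and the orders may depend on $s$. The \emph{size} of the cover is $|H_0|+\sum_s(|I_s|+|J_s|)$.
\end{defn}

\begin{thm}\label{thm-cover}
Suppose we are given a Monge cover of $c$ of size $S$. Let $U\geq2$ be a bound on $M$, on $c$, and on the absolute values of the arc costs of $H_0$ and of the entries of the $A_s$. Assume that an entry can be evaluated in time $(\log U)^{O(1)}$. Then $\T_c$, an optimal plan and optimal potentials can be computed deterministically in time $S^{1+o(1)}(\log U)^{O(1)}$.
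\end{thm}

\begin{proof}
We maintain a pair of integer potentials $(u,v)$ which is feasible for $c$, starting from $u=v=0$. Let $r=c-u-v$. By \eqref{eq-gap}, the duality gap is the integer $\T_r$, which is initially at most $MU\leq U^2$.

\smallskip
\emph{One round.} Since $A_s\geq c$, each matrix $A_s-u-v$ is a nonnegative Monge matrix. Apply Proposition~\ref{prop-sparse} to each of them. Glue the resulting networks to the network of cost $c_{H_0}-u-v$, and call the result $H$. As $r$ is the minimum of the nonnegative functions $c_{H_0}-u-v$ and $A_s-u-v$, we obtain
\begin{equation}\label{eq-sandwich}
\tfrac12\,r\leq c_H\leq r\qquad\text{on }X\times Y.
\end{equation}
Let $\pi$ and $(u',v')$ be the plan and the potentials given by Lemma~\ref{lem-network} for $H$, so that $\D(u',v')=\T_{c_H}$.

If $\T_{c_H}=0$, then $\pi$ is concentrated on $\{c_H=0\}$, which equals $\{r=0\}$ by \eqref{eq-sandwich}. Thus $\pi$ and $(u,v)$ are optimal for $c$, and we return them together with $\T_c=\D(u,v)$.

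Otherwise, we replace $(u,v)$ by $(u+u',v+v')$. This pair is feasible for $c$, because $u'+v'\leq c_H\leq r$. The gap decreases by $\T_{c_H}\geq\frac12\T_r$, so it is at least halved. Being a nonnegative integer, it vanishes after at most $2\log_2U+1$ rounds. The next round then has $\T_{c_H}=0$, and the algorithm stops.

\smallskip
\emph{Size of the numbers.} Fix $x_0\in X$. At the start of each round, we subtract $u(x_0)$ from $u$ and add it to $v$, which changes neither $r$ nor $\D(u,v)$. We claim that $u$ and $v$ are then $O(U^2)$.

Take an integer plan which is optimal for $r$. Its cost is at most $U^2$, and it has an entry at least $1$ in every row and in every column. Given $(x,y)$, there are therefore $y'$ and $x'$ such that $r(x,y')\leq U^2$ and $r(x',y)\leq U^2$. The potentials cancel in the alternating sum over a rectangle, so
\begin{align*}
r(x,y)&\leq r(x,y)+r(x',y')\\
&=r(x,y')+r(x',y)+c(x,y)+c(x',y')-c(x,y')-c(x',y)\leq 4U^2.
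\end{align*}
Hence $|u(x)+v(y)|\leq4U^2$ for all $x,y$. Taking $x=x_0$ gives $|v|\leq4U^2$, and then $|u|\leq8U^2$.

\smallskip
Consequently, Proposition~\ref{prop-sparse} is always applied with $B=O(\log U)$. The network $H$ has size $O(S\log S\log U)$ and arc costs $O(U^2)$. By Lemma~\ref{lem-network}, each of the $O(\log U)$ rounds takes time $S^{1+o(1)}(\log U)^{O(1)}$.
\end{proof}

\section{Unfoldings {\&} subquadratic transport}\label{sec-main}

\subsection{Unfolding a graph onto the real line}

From now on $c=f\circ d$, with $f$ admissible. Let $P$ be a connected subgraph of $G$, with its own length distance $d_P$, and let $s$ be a vertex of $P$. We place each $x\in X\cap P$ at the point $-d_P(x,s)$ of the real line, and each $y\in Y\cap P$ at the point $d_P(s,y)$. The corresponding cost is
$$A_{P,s}(x,y):=f\big(d_P(x,s)+d_P(s,y)\big).$$
We discard this matrix if $X\cap P$ or $Y\cap P$ is empty.

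\begin{lem}\label{lem-unfold}
The matrix $A_{P,s}$ satisfies the following properties.
\begin{enumerate}
\item We have $A_{P,s}\geq c$. Equality holds at $(x,y)$ if some geodesic of $G$ from $x$ to $y$ lies in $P$ and contains $s$.
\item It is Monge for suitable orders on its rows and columns.
\item These orders can be computed with $O(|P|\log n)$ operations, where $|P|$ counts the vertices and edges of $P$. Each entry then costs one evaluation of $f$.
\end{enumerate}
\end{lem}

\begin{proof}
The first item holds because $d_P(x,s)+d_P(s,y)\geq d(x,y)$, with equality in the stated case, and $f$ is non-decreasing.

Order the columns by increasing distance to $s$. Order the rows by decreasing distance to $s$ if $f$ is convex, and by increasing distance otherwise. Let $a,a'$ be the distances of two rows and $b,b'$ those of two columns, listed in order. Then $b\leq b'$, and in both cases
$$f(a+b')-f(a+b)\geq f(a'+b')-f(a'+b).$$
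This is \eqref{eq-monge}. For the last item, run Dijkstra's algorithm from $s$ in $P$.
\end{proof}

\subsection{Proof of the main results}

By Theorem~\ref{thm-cover}, it suffices to construct a small Monge cover of $c$. When the graph has small separators, unfoldings are enough. In general, we combine them with a network which takes care of the short distances.

\subsubsection{When the graph has small separators}

\begin{lem}\label{lem-separator}
Let $\sigma\in[0,1)$. Assume that every connected induced subgraph $P$ of $G$, with $n_P$ vertices, has $O(n_P)$ edges. Assume also that one can find in time $O(n_P)$ a nonempty set $Z_P$ of $O(n_P^\sigma)$ vertices, such that each component of $P-Z_P$ has at most $2n_P/3$ vertices. Then $c$ has a Monge cover of size $O(n^{1+\sigma}\log n)$, which can be constructed with $O(n^{1+\sigma}\log^2n)$ operations.
\end{lem}

\begin{proof}
Define \emph{pieces} recursively: $G$ is a piece and, if $P$ is a piece, so are the components of $P-Z_P$. We take the matrices $A_{P,s}$, for all pieces $P$ and all $s\in Z_P$, and a network without arcs.

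The recursion has depth $O(\log n)$, and the pieces of a given depth are disjoint. For these pieces, $\sum_P n_P^{1+\sigma}\leq n^{1+\sigma}$. The bounds on the size and on the construction time follow from this and Lemma~\ref{lem-unfold}.

All the matrices are at least $c$. Given $(x,y)\in X\times Y$, fix a geodesic from $x$ to $y$, possibly reduced to a vertex. Let $P$ be the deepest piece containing it. The geodesic is connected and lies in no component of $P-Z_P$, so it contains some $s\in Z_P$. Thus $A_{P,s}(x,y)=c(x,y)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm-main}}

If $G$ has bounded treewidth, a tree decomposition of bounded width of any subgraph is found in linear time \cite{Bo}. One of its bags leaves components with at most half of the vertices. Lemma~\ref{lem-separator} therefore applies with $\sigma=0$. If $G$ is planar, it applies with $\sigma=1/2$, by the separator theorem of Lipton and Tarjan \cite{LT}. Theorem~\ref{thm-cover} now gives the first two items.

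For the third item, we use the ball growing argument of \cite{Aw} in the following form.

\begin{lem}\label{lem-balls}
Let $\eta\in(0,1]$. One can find with $O(m)$ operations a set $Z\subset V$ such that $|Z|\leq\eta n$, and such that $d(x,y)\leq2W\eta^{-1}\log_2n$ whenever $x$ and $y$ lie in the same component of $G-Z$.
\end{lem}

\begin{proof}
Pick a vertex, and let $B_j$ be the set of vertices which can be reached from it with at most $j$ edges. Let $j\geq0$ be the least integer such that $|B_{j+1}|\leq(1+\eta)|B_j|$. Then $(1+\eta)^j\leq|B_j|\leq n$. Since $\log_2(1+\eta)\geq\eta$, we get $j\leq\eta^{-1}\log_2n$.

Put $B_{j+1}\setminus B_j$ into $Z$, delete $B_{j+1}$ from the graph, and repeat on the remaining graph until it is empty. The sets $B_j$ selected in this way are disjoint, and they are the components of $G-Z$. Each of them adds at most $\eta|B_j|$ vertices to $Z$, and any two of its vertices are joined by at most $2j$ edges. Each edge is examined a bounded number of times.
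\end{proof}

If $W\geq n$, the matrices $A_{G,s}$, for $s\in V$, form a Monge cover of size $O(n^2)$. It is built in time $\Oh(mn)$, and $mn\leq m\sqrt{nW}$, so we are done.

Assume now that $W<n$. Apply Lemma~\ref{lem-balls} with $\eta=\sqrt{W/n}$, and set
$$L:=\min\big\{nW,\ \lfloor2\sqrt{nW}\log_2n\rfloor\big\}.$$
Then $|Z|\leq\sqrt{nW}$, and two vertices in the same component of $G-Z$ are at distance at most $L$.

Let $H_0$ be the network with vertex set $X\sqcup Y\sqcup(V\times\{0,\dots,L\})$ and the following arcs:
\begin{itemize}
\item an arc of cost zero from $x$ to $(x,0)$, for each $x\in X$;
\item an arc of cost zero from $(z,t)$ to $(z',t+\ell)$, whenever $z$ and $z'$ are joined by an edge of length $\ell$ and $t+\ell\leq L$;
\item an arc of cost $f(t)$ from $(y,t)$ to $y$, for each $y\in Y$ and each $t\leq L$.
\end{itemize}
It is acyclic because the lengths are positive. Its paths from $x$ to $y$ correspond to the walks in $G$ from $x$ to $y$ of length $t\leq L$, and such a path costs $f(t)$. As $f$ is non-decreasing, $c_{H_0}(x,y)=c(x,y)$ if $d(x,y)\leq L$, and $c_{H_0}(x,y)=+\infty$ otherwise.

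If $d(x,y)>L$, a geodesic from $x$ to $y$ cannot avoid $Z$. By Lemma~\ref{lem-unfold}, $A_{G,s}(x,y)=c(x,y)$ for some $s\in Z$. Therefore $H_0$ and the matrices $A_{G,s}$, for $s\in Z$, form a Monge cover of $c$. Its size is
$$O\big(m(L+1)+n|Z|\big)=O\big(m\sqrt{nW}\log n\big),$$
and it is built in time $\Oh(m\sqrt{nW})$. Theorem~\ref{thm-cover} completes the proof. \qed

\subsubsection{Proof of Corollary \ref{coro-p}}

For an integer $p\geq1$, the function $t\mapsto t^p$ is admissible. For $T\in\N$, so is $f_T(t)=\max\{t-T,0\}$. The distance of order $\infty$ is the least $T\leq nW$ such that $\T_{f_T\circ d}=0$, and it is found by binary search.

Let now $p>0$ be rational, $p\neq1$, and $F(t)=t^p$. For $t\geq1$, the second difference of $F$ is
\begin{equation}\label{eq-second}
\partial^2F(t):=F(t+1)-2F(t)+F(t-1)=p(p-1)\int_{-1}^1(1-|s|)(t+s)^{p-2}\,ds.
\end{equation}
Set $R=2nW$. For $1\leq t\leq R-1$, it has the sign of $p-1$. Keeping only $s\in[0,1]$ in the integral, we get $|\partial^2F(t)|\geq\frac12p|p-1|R^{-2}$. We set
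$$K:=\Big\lceil\max\Big\{\frac{4R^2}{p|p-1|},\frac M\varepsilon\Big\}\Big\rceil,\qquad f(t):=\lfloor Kt^p\rfloor .$$
The values of $f$ are computed by extracting an integer root. This function is non-decreasing. Rounding changes a second difference by less than $2$, while $K|\partial^2F|\geq2$. Hence $f$ is admissible.

Comparing the two costs plan by plan gives
$$0\leq\T_{d^p}-K^{-1}\T_{f\circ d}\leq M/K\leq\varepsilon.$$
If $\mu=\nu$, both terms vanish. Otherwise, at least one unit of mass moves by a distance at least $1$, so $\T_{d^p}\geq1$ and the relative error is at most $\varepsilon$. Finally, $\log f(R)=O(\log(nWM/\varepsilon))$, and Theorem~\ref{thm-main} gives the running time. \qed

\subsubsection{Proof of Proposition \ref{prop-lower}}

Consider a directed graph with $m$ arcs and no isolated vertex, where $m$ is large. We begin with colour coding \cite{AYZ}. Colour the vertices independently and uniformly with $0,\dots,k-1$, and keep only the arcs going from a colour $j$ to the colour $j+1$ modulo $k$. A given cycle of length $k$ survives with probability at least $k^{-k}$. After a bounded number of repetitions, it is thus enough to look for a surviving cycle.

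Let $V_j$ be the set of vertices of colour $j$, and let $V_k=\{z';\ z\in V_0\}$ be a copy of $V_0$. Redirect to $V_k$ the arcs which enter $V_0$, and forget the orientations. We obtain an undirected graph $G_0$ with unit lengths. We give the \emph{level} $j$ to the vertices of $V_j$, and we call a path \emph{ascending} if the level increases along it. Say that $z\in V_0$ is \emph{cyclic} if there is an ascending path from $z$ to $z'$. A cycle of length $k$ has survived if and only if some vertex is cyclic.

Set $N=\lceil m^{(1+\beta)/2}\rceil\leq m$. Split $V_0$ into $O(m/N)$ groups of $N$ vertices, after adding isolated vertices if necessary. We show that a single transport problem counts the cyclic vertices in a group $z_1,\dots,z_N$.

\medskip
\emph{The transport problem.} Let $D=3(N+1)+k$. For $1\leq i\leq N$, add to $G_0$ four vertices, with levels
$$\lev(x_i)=-3i,\quad \lev(\hat x_i)=-3i-1,\quad \lev(y_i)=D-3i,\quad \lev(\hat y_i)=D-3i-1.$$
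Add five ascending paths, whose interior vertices are new:
$$x_i\to z_i,\qquad z_i'\to y_i,\qquad x_i\to\hat y_i,\qquad \hat x_i\to\hat y_i,\qquad \hat x_i\to y_i.$$
The length of each edge is the difference between the levels of its ends. The last three paths thus have lengths $D-1$, $D$ and $D+1$. We use edges of length at most $\lfloor m^\beta\rfloor$, so that each path needs $O(N/m^\beta+1)$ edges.

Finally, add a vertex $o$ of level $-1$, adjacent to all of $V_0$ and to $m$ new leaves of level $-2$, by edges of length $1$. Let $G$ be the component of $o$. It contains all the added vertices. It has at least $m$ edges, and at most $O(m+N^2/m^\beta)=O(m)$. We take
$$\mu=\sum_{i=1}^N(\delta_{x_i}+\delta_{\hat x_i}),\qquad \nu=\sum_{i=1}^N(\delta_{y_i}+\delta_{\hat y_i}).$$

Let $F(t)=t^p$ and $\gamma=\partial^2F(D)>0$. We claim that
\begin{equation}\label{eq-count}
\T_{d^p}(\mu,\nu)=2ND^p+\gamma\cdot\#\{i;\ z_i\text{ is not cyclic}\}.
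\end{equation}

\emph{Proof of the claim.} Set
$$\lambda:=F(D+1)-F(D),\qquad q(t):=F(t)-F(D)-\lambda(t-D).$$
Then $\lambda\geq\gamma$. The function $q$ is convex and vanishes at $D$ and $D+1$, so it is nonnegative on $\N$. Moreover $q(D-1)=\gamma$. Since $p-2>-1$, formula \eqref{eq-second} gives $\partial^2F(D+1)\geq\gamma/2$, whence
$$q(D+3)=2\,\partial^2F(D+1)+\partial^2F(D+2)\geq\gamma.$$
By convexity,
\begin{equation}\label{eq-q}
q(t)\geq\gamma\qquad\text{if }t\leq D-1\text{ or }t\geq D+3.
\end{equation}

For any $x,y$ we have $d(x,y)\geq\lev(y)-\lev(x)$, with equality if and only if there is an ascending path from $x$ to $y$. Therefore
$$e(x,y):=\lambda\big(d(x,y)-\lev(y)+\lev(x)\big)+q\big(d(x,y)\big)$$
is nonnegative, and it is at least $\lambda\geq\gamma$ when there is no such path. Every plan $\pi$ has mass $2N$ and satisfies $\sum(\lev(y)-\lev(x))\,\pi(x,y)=2ND$. It follows that
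$$\sum d^p\,\pi=2ND^p+\sum e\,\pi .$$

An ascending path from $x_i$ to the support of $\nu$ is of one of two kinds. Either it ends at $\hat y_i$ and has length $D-1$. Or it goes through $z_i$, crosses $G_0$ up to some $z_j'$ and ends at $y_j$, with length $D+3(i-j)$. If $z_i$ is not cyclic, then $j\neq i$ in the second case. By \eqref{eq-q}, we then have $e(x_i,y)\geq\gamma$ for every $y$ in the support of $\nu$. This proves the inequality $\geq$ in \eqref{eq-count}.

For the converse, we define a plan. If $z_i$ is cyclic, send $x_i$ to $y_i$ and $\hat x_i$ to $\hat y_i$. Both trips are ascending and have length $D$, so $e=0$ for both. Otherwise, send $x_i$ to $\hat y_i$ and $\hat x_i$ to $y_i$, for which $e$ equals $q(D-1)=\gamma$ and $q(D+1)=0$. This plan achieves \eqref{eq-count}, and the claim is proved.

\medskip
\emph{Conclusion.} The plan above shows that $\T_{d^p}\leq2N(D+1)^p$. By \eqref{eq-second}, $\gamma$ is of order $D^{p-2}$. The ratio $\gamma/\T_{d^p}$ is therefore at least a constant multiple of $N^{-3}$, and $N\leq m$. For large $m$, a relative error $m^{-4}$ is then an absolute error less than $\gamma/4$, which determines the count in \eqref{eq-count}.

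If the transport algorithm is randomised, we take the median of $O(\log m)$ runs, so that the answers for all the groups are correct with high probability. Each instance is built in time $O(m)$, and there are $O(m^{(1-\beta)/2})$ groups. Since $\delta\leq1/2$, the total time is
$$O\Big(m^{(1-\beta)/2}\big(m+m^{(3+\beta)/2-\delta}\log m\big)\Big)=O(m^{2-\delta}\log m).$$
This completes the proof. \qed

\end{document}
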